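\documentclass[acmsmall,screen,nonacm]{acmart}
\usepackage{amsmath,amsthm,thm-restate}
\newtheorem{remark}{Remark}[section]
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\rel}[1]{\mathsf{#1}}

\begin{document}

\title{Right Adjoints for Tree-Shaped Pultr Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the existence of right adjoints for central Pultr functors. Such a functor $\Gamma$ turns a relational structure into a new one, whose elements are the occurrences of a fixed pattern and whose facts are the occurrences of further fixed patterns. A right adjoint assigns to each finite structure $B$ a finite structure $\Omega(B)$ such that $\Gamma(A)$ maps homomorphically to $B$ exactly when $A$ maps to $\Omega(B)$. Foniok and Tardif found a necessary condition for a right adjoint to exist, which holds when the patterns are trees. It was left open whether the condition is sufficient, and also whether tree patterns are sufficient, even for digraphs. We settle both questions. Our main result is that every Pultr functor on digraphs whose patterns are trees has a right adjoint. This cannot be pushed much further. It fails if the output has two binary relations, or one ternary relation, besides unary ones. It also fails, already for digraphs, if the patterns are only assumed to satisfy the condition of Foniok and Tardif. For arbitrary output signatures, we show that a right adjoint exists whenever the patterns are trees and the pattern for elements is a star.
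\end{abstract}

\maketitle

\section{Introduction}

To every digraph $A$ we can associate its \emph{arc graph} $\delta(A)$. Its vertices are the arcs of $A$, and its arcs are the walks of length two in $A$. For every finite digraph $B$ there is a finite digraph $\Omega(B)$ such that
\[\delta(A)\to B\qquad\text{iff}\qquad A\to\Omega(B),\]
where $\to$ denotes the existence of a homomorphism. In other words, $\delta$ has a \emph{right adjoint}. The arc graph is an instance of a general construction due to Pultr~\cite{Pultr}. One fixes a \emph{template}, consisting of digraphs $P$ and $Q$ and two homomorphisms from $P$ to $Q$. One then forms the digraph $\Gamma(A)$ whose vertices are the occurrences of $P$ in $A$ and whose arcs come from the occurrences of $Q$. The same can be done for relational structures, with one pattern $Q_R$ for each output relation $R$. Every such $\Gamma$ has a left adjoint $\Lambda$, given by gadget replacement. We ask when it also has a right adjoint.

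Right adjoints are useful because they turn a colouring problem about $\Gamma(A)$ into an ordinary homomorphism problem about $A$. They have been applied to multiplicative graphs and Hedetniemi's conjecture~\cite{Tardif,Wrochna}, and to hardness proofs for promise constraint satisfaction~\cite{KOWZ}. They have also been used to characterise queries by finitely many examples in the presence of constraints~\cite{CDO}.

Foniok and Tardif~\cite{FT} proved that, if $\Gamma$ has a right adjoint, then $\Lambda(T)$ is homomorphically equivalent to a tree for every tree $T$. In particular, $P$ and $Q$ are then equivalent to trees. We call this the \emph{tree condition}. The known constructions of right adjoints cover templates of trees in which $P$ is a single element or a single fact, and compositions of such functors~\cite{FT,DKO}. The gap between the two leads to the following questions:
\begin{enumerate}
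\item Is the tree condition sufficient for the existence of a right adjoint?
\item Does a right adjoint exist, at least, when all the patterns are actually trees?
\end{enumerate}

The answer to the first question is negative, already for digraphs. The answer to the second depends on the output signature. Our main result is that it is positive for digraphs, with no restriction on the trees or on the maps between them. It is negative for two binary relations, and for one ternary relation, in the presence of unary relations.

Our approach has parallels in the work of ten Cate and Koudijs~\cite{tCK} on characterising modal formulas by examples. They obtain finite characterisations from finite dualities. These are built one modal level at a time, each example being a \emph{set} of examples from the level below, glued under a new root. They also show that finite descriptions cease to exist once the language can measure the height of a model. Our proofs resemble theirs in both respects, with homomorphisms in place of their weak simulations. For the positive result, we repeatedly shrink the pattern $P$ and replace colours by sets of colours, until only a finite duality remains to be constructed. For the negative result, we glue trees under new roots in such a way that a finite $B$ can compare their heights.

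\paragraph{Outline}
Section~\ref{sec:prelim} recalls the facts about trees and dualities that we need. Section~\ref{sec:results} defines Pultr functors, states the main theorem and proves the negative results. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:further} treats size bounds and star-shaped patterns.

\paragraph{Related Work}
The closest earlier work is that of Foniok and Tardif~\cite{FT} on digraphs, and that of Dalmau, Krokhin and Opr\v{s}al~\cite{DKO} on relational structures. The latter give explicit right adjoints when the $Q_R$ are trees and $P$ is a single element, or $P$ is a single fact and the maps are injective. They point out that the gap to the necessary condition remains even for digraphs. Ten Cate, Dalmau and Opr\v{s}al~\cite{CDO} construct right adjoints for tree-shaped Datalog programs that are almost monadic. To our knowledge, the two questions above have not been answered before. Recording a pair of sets of colours at each vertex is the classical way of colouring arc graphs~\cite{HE,PR}, and Lemma~\ref{lem:split} extends that device. Lemma~\ref{lem:colours} is a known use of coloured obstructions (cf.~\cite{KN}), and Lemma~\ref{lem:fold} is a form of Stallings folding~\cite{Stallings}.

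\section{Preliminaries (Trees and Dualities)}\label{sec:prelim}

Signatures are finite and relational, with symbols of positive arity. A \emph{structure} consists of a finite, possibly empty, set of elements and a set of \emph{facts} $R(a_1,\ldots,a_n)$ over them. A \emph{digraph} is a structure with one binary relation. A homomorphism maps elements to elements and facts to facts. We write $\Hom(P,A)$ for the set of homomorphisms from $P$ to $A$, and call its members \emph{occurrences} of $P$ in $A$. The \emph{size} $|P|$ is the number of elements plus the number of facts.

\begin{definition}{(Trees, Extensions)}
The \emph{incidence graph} of a structure has the elements and the facts as its nodes. It has one edge between $a_i$ and $R(a_1,\ldots,a_n)$ for each position $i$. A structure is a \emph{tree} if this multigraph is non-empty, connected and acyclic. If the elements and facts of a tree $V$ are among those of a tree $W$, then $V$ is a \emph{subtree} of $W$, and $W$ is an \emph{extension} of $V$.
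\end{definition}

An extension $W$ of $V$ is obtained by attaching a rooted tree $H_y$, possibly without facts, at each element $y$ of $V$. We call the $H_y$ the \emph{hanging trees} of $W$ over $V$. An occurrence $p$ of $V$ in $A$ extends to $W$ iff each $H_y$ has an occurrence in $A$ that sends its root to $p(y)$. Two subtrees of a tree that share an element intersect in a subtree. The image of a tree in a tree, consisting of the images of its elements and facts, is also a subtree.

\begin{definition}{(Representable Classes)}
A class $\mathcal K$ of structures is \emph{representable} if there is a finite structure $\Omega$ such that $\mathcal K=\{A\mid A\to\Omega\}$.
\end{definition}

We use two classical results. Both are also stated in~\cite[Section~2]{LLT}.

\begin{theorem}[Finite duality~\cite{NT}]\label{thm:NT}
For every finite set $\mathcal F$ of trees, the class of structures to which no member of $\mathcal F$ maps is representable.
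\end{theorem}

\begin{theorem}[Sparse incomparability~\cite{FV}]\label{thm:sparse}
If $A\not\to B$, then for every $n$ there is a structure $A'$ such that $A'\to A$ and $A'\not\to B$, and the incidence graph of $A'$ has no cycle of length at most $n$.
\end{theorem}

\begin{lemma}\label{lem:colours}
Let $C$ be a finite set of colours.
\begin{enumerate}
\item Let $\mathcal F$ be a finite set of trees in which some elements are marked with colours. The class of structures whose elements can be coloured so that no member of $\mathcal F$ has a colour-preserving occurrence is representable.
\item The same holds for colourings of facts, if all the facts of the members of $\mathcal F$ are coloured.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), regard the colours as unary relations, and let $D$ be given by Theorem~\ref{thm:NT}. Obtain $\Omega$ by restricting $D$ to the elements that carry a colour and then forgetting the colours. If $A$ has a good colouring, then $A$ with that colouring maps to $D$, so $A\to\Omega$. Conversely, given $h:A\to\Omega$, give each element $a$ one of the colours of $h(a)$. Then $h$ maps the coloured structure to $D$, so the colouring is good.

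For (2), replace each symbol $R$ by symbols $R_c$ for $c\in C$, and let $D$ be given by Theorem~\ref{thm:NT}. Put $R^\Omega=\bigcup_c R_c^D$ and argue in the same way.
\end{proof}

\section{Right Adjoints for Pultr Functors}\label{sec:results}

We now define the functors in question and state our results.

\begin{definition}{(Templates, Pultr Functors)}
A \emph{template} with input signature $\sigma$ and output signature $\tau$ consists of a $\sigma$-structure $P$ and, for each $n$-ary symbol $R\in\tau$, a $\sigma$-structure $Q_R$ with homomorphisms $\varepsilon_{R,1},\ldots,\varepsilon_{R,n}:P\to Q_R$. Its \emph{(central) Pultr functor} sends a $\sigma$-structure $A$ to the $\tau$-structure $\Gamma(A)$ with domain $\Hom(P,A)$ and relations
\[R^{\Gamma(A)}=\{(q\circ\varepsilon_{R,1},\ldots,q\circ\varepsilon_{R,n})\mid q\in\Hom(Q_R,A)\}.\]
The template is a \emph{tree template} if $P$ and all $Q_R$ are trees. It is \emph{injective} if all $\varepsilon_{R,i}$ are injective.
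\end{definition}

For a $\tau$-structure $X$, the structure $\Lambda(X)$ is formed from a copy of $P$ for each element of $X$ and a copy of $Q_R$ for each $R$-fact. The copy of $P$ for the $i$-th entry of a fact is identified with its image under $\varepsilon_{R,i}$. Then $\Lambda(X)\to A$ iff $X\to\Gamma(A)$.

Injective tree templates satisfy the tree condition in a strong form: $\Lambda(T)$ is itself a tree whenever $T$ is. To see this, add the facts of $T$ one at a time, keeping the result connected. Each step glues two trees along a common subtree.

\begin{definition}{(Right Adjoints)}
We say that $\Gamma$ \emph{has a right adjoint} if, for every $\tau$-structure $B$, the class $\{A\mid\Gamma(A)\to B\}$ is representable. We write $\Omega(B)$ for a structure representing it.
\end{definition}

Equivalently, $\Omega(B)$ is the right-hand side of a duality whose left-hand side is the possibly infinite set $\{\Lambda(X)\mid X\not\to B\}$. In the terminology of~\cite{tCK}, it is a single negative example for the property $\Gamma(A)\not\to B$ to which all other negative examples map.

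\subsection{Arbitrary Templates}

We begin with the first question. The obstacle is that a tree can be two-coloured, and this lets it avoid a twist in the template that other digraphs cannot avoid.

\begin{theorem}\label{thm:hexagon}
There is a template from digraphs to digraphs that satisfies the tree condition and whose Pultr functor has no right adjoint.
\end{theorem}
\begin{proof}
Let $P$ have vertices $x_0,x_1,h$ and arcs $x_0h$ and $x_1h$. Let $Q$ consist of $P$, a second copy of $P$ on vertices $y_0,y_1,k$, and the arcs $x_0y_1$ and $x_1y_0$. The two maps are the inclusions of the two copies. Thus $Q$ is an oriented cycle of length six.

The digraph $\Lambda(T)$ has vertices $(v,0),(v,1),(v,h)$ for each vertex $v$ of $T$. It has arcs from $(v,i)$ to $(v,h)$, and from $(u,i)$ to $(v,1-i)$ for each arc $uv$, where $i\in\{0,1\}$. Suppose that $T$ is a tree, and let $T^+$ be the tree obtained by giving each vertex of $T$ a new out-neighbour. Sending $(v,0)$ and $(v,1)$ to $v$ yields $\Lambda(T)\to T^+$. If $c$ is a proper two-colouring of $T$, then sending $v$ to $(v,c(v))$ yields $T^+\to\Lambda(T)$. So the tree condition holds.

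Next, suppose that the incidence graph of $A$ has no cycle of length at most $12$. We claim that $p\mapsto p(x_0)$ is a homomorphism from $\Gamma(A)$ to $A$. Let $q:Q\to A$. It suffices to show that $q(y_0)=q(y_1)$, for then there is an arc from $q(x_0)$ to $q(y_0)$.

The image of $q$ is an oriented tree, so its vertices have levels that increase by one along each arc. We may take the images of $x_0,x_1$ to have level $0$. Those of $h,y_0,y_1$ then have level $1$, and $q(k)$ has level $2$. If $q(y_0)\ne q(y_1)$, then the path between these two vertices passes through $q(k)$. But they are also joined by the image of the walk $y_1,x_0,h,x_1,y_0$, which never reaches level $2$. This is impossible in a tree, and the claim follows.

Finally, let $K_3$ be the complete loopless digraph on $\{0,1,2\}$, and suppose that $\Omega(K_3)$ exists. The occurrence $(x_0,x_1,h)\mapsto(0,1,2)$ carries a loop in $\Gamma(K_3)$. Hence $\Gamma(K_3)\not\to K_3$, that is, $K_3\not\to\Omega(K_3)$. By Theorem~\ref{thm:sparse} there is an $A$ as in the claim with $A\to K_3$ and $A\not\to\Omega(K_3)$. But $\Gamma(A)\to A\to K_3$, a contradiction.
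\end{proof}

\subsection{Tree Templates}

We turn to the second question. The following is our main result.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
For every tree template whose output signature consists of one binary symbol, the Pultr functor has a right adjoint. The same holds if the output signature also has unary symbols $U$, provided that their maps $\varepsilon_{U,1}$ are injective.
\end{restatable}

The input signature is arbitrary here, and the two maps of the binary symbol need not be injective. The proof occupies Section~\ref{sec:main}. We first show that the restriction on the output signature is needed.

\begin{theorem}\label{thm:counter}
There is an injective tree template, with two binary and four unary output symbols, whose Pultr functor has no right adjoint. The same holds with one ternary and four unary output symbols.
\end{theorem}
\begin{proof}
\emph{The template.} The input signature has a binary symbol $E$, which we read as ``has as a child'', and unary symbols $\rel{Zero},\rel{One},\rel{Last},\rel{Left},\rel{Right}$. The tree $P$ has elements $r,a,b,x,x',y$ and facts
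\[E(r,a),\quad E(r,b),\quad E(a,x),\quad E(a,x'),\quad E(b,y).\]
We write an occurrence of $P$ as the tuple $(r,a,b,x,x',y)$ of its values. There are two binary output symbols.
\begin{itemize}
\item $Q_{\rel{Step}}$ extends $P$ by a fact $E(b,y')$ with $y'$ new. Its maps are the inclusion and $(r,b,a,y,y',x')$.
\item $Q_{\rel{Up}}$ extends $P$ by facts $E(r^*,r)$, $E(r^*,b^*)$, $E(b^*,y^*)$ with $r^*,b^*,y^*$ new. Its maps are the inclusion and $(r^*,r,b^*,a,b,y^*)$.
\end{itemize}
For each of the four unary output symbols, the pattern is $P$ with the extra facts listed below, and the map is the inclusion. All patterns are trees and all maps are injective.

The structure $B$ has as its elements the subsets of a set $\{e,o,s,t\}$ of four \emph{flags}. The last column gives the condition under which $F$, or $(F,G)$, belongs to the relation in $B$.
\begin{center}
\begin{tabular}{lll}
symbol & extra facts & condition in $B$\\\hline
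$\rel{Start}$ & $\rel{Zero}(x),\rel{Zero}(y)$ & $e\in F$\\
$\rel{Base}$ & $\rel{Zero}(x),\rel{One}(x')$ & $s\in F$\\
$\rel{End}$ & $\rel{Last}(x),\rel{Last}(y)$ & $o\in F\Rightarrow t\in F$\\
$\rel{Clash}$ & $\rel{Last}(x),\rel{Last}(y),\rel{Left}(a),\rel{Right}(b)$ & $e\notin F$\\
$\rel{Step}$ & & $(e,s\in F\Rightarrow o\in G)$ and $(o,s\in F\Rightarrow e\in G)$\\
$\rel{Up}$ & & $t\in F\Rightarrow s\in G$
\end{tabular}
\end{center}

\emph{The examples.} Let $N_0$ be a single vertex. For $n\geq1$, obtain $N_n$ by gluing copies of $N_0,\ldots,N_{n-1}$ under a new root, and labelling the root of the copy of $N_{n-1}$ with $\rel{Last}$. The root of a copy of $N_n$ has \emph{rank} $n$, which is also its height. Vertices of rank $0$ are labelled $\rel{Zero}$, and vertices of rank $1$ are labelled $\rel{One}$.

For $m,n\geq1$, the tree $T_{m,n}$ has a vertex $\mathit{top}$ with a single child $\mathit{mid}$. The children of $\mathit{mid}$ are the root of a copy of $N_m$, labelled $\rel{Left}$, and the root of a copy of $N_n$, labelled $\rel{Right}$. The vertices $\mathit{top}$ and $\mathit{mid}$ have no rank. In any occurrence of $P$ in $T_{m,n}$, the vertices $x,x',y$ have a rank. We call the occurrence \emph{proper} if $r\ne\mathit{top}$. In that case $a$ and $b$ have a rank too. We will show that
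\begin{equation}\label{eq:compare}
\Gamma(T_{m,n})\to B\qquad\text{iff}\qquad m\ne n.
\end{equation}

\emph{The case $m\neq n$.} Give an occurrence the flag
\begin{center}
\begin{tabular}{ll}
$e$ iff $\rk(y)=\rk(x)$, & $s$ iff $\rk(x')=\rk(x)+1$,\\
$o$ iff $\rk(y)=\rk(x)+1$, & $t$ iff it is proper and $\rk(b)=\rk(a)+1$.
\end{tabular}
\end{center}
The conditions for $\rel{Start}$, $\rel{Base}$ and $\rel{Up}$ hold by definition. For $\rel{Step}$, the second occurrence has $y$ and $x'$ in the roles of $x$ and $y$. If the first occurrence has $e$ and $s$, then $\rk(x')=\rk(y)+1$, so the second has $o$. If the first has $o$ and $s$, then $\rk(x')=\rk(y)$, so the second has $e$. For $\rel{End}$, the parent of a vertex labelled $\rel{Last}$ has a rank, which exceeds the rank of that vertex by one. For $\rel{Clash}$, we have $\rk(x)=m-1\neq n-1=\rk(y)$. So we have defined a homomorphism to $B$.

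\emph{The case $m=n$.} Suppose that there is a homomorphism from $\Gamma(T_{n,n})$ to $B$. It assigns flags to occurrences. Consider the following statements for $k\geq1$.
\begin{description}
\item[$(S_k)$] Every occurrence with $\rk(x')=\rk(x)+1\leq k$ has the flag $s$.
\item[$(W_k)$] Every proper occurrence with $\rk(y)=\rk(x)\le k$ has the flag $e$. Every proper occurrence with $\rk(y)=\rk(x)+1\le k$ has the flag $o$.
\end{description}
The relation $\rel{Base}$ gives $(S_1)$.

We derive $(W_k)$ from $(S_k)$ by induction on $\rk(x)+\rk(y)$. Let $p=(r,a,b,x,x',y)$ be as in $(W_k)$. If the sum is zero, $\rel{Start}$ applies. Otherwise $\rk(y)\geq1$, and $b$ has a child $y^-$ of rank $\rk(y)-1$. The occurrence $p^-=(r,b,a,y^-,y,x)$ is proper, it has $s$ by $(S_k)$, and $\rel{Step}(p^-,p)$ holds. If $\rk(y)=\rk(x)$, then $p^-$ has $o$ by induction, so $p$ has $e$. If $\rk(y)=\rk(x)+1$, then $p^-$ has $e$ by induction, so $p$ has $o$.

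Next we derive $(S_{k+1})$ from $(S_k)$ and $(W_k)$. Let $q=(r,a,b,x,x',y)$ have $\rk(x)=k$ and $\rk(x')=k+1$. Let $u$ and $v$ be the children of $x$ and $x'$ that are labelled $\rel{Last}$. Their ranks are $k-1$ and $k$. The proper occurrence $p=(a,x,x',u,u,v)$ has $o$ by $(W_k)$, and hence $t$ by $\rel{End}$. Since $\rel{Up}(p,q)$ holds, $q$ has $s$.

Thus $(W_k)$ holds for all $k$. Now let $a,b$ be the $\rel{Left}$ and $\rel{Right}$ children of $\mathit{mid}$, and let $u,v$ be their $\rel{Last}$ children. Both $u$ and $v$ have rank $n-1$. So $(\mathit{mid},a,b,u,u,v)$ has the flag $e$, which $\rel{Clash}$ forbids. This proves~\eqref{eq:compare}.

\emph{No right adjoint.} Suppose that $\Omega(B)$ exists. Cut $T_{m,n}$ at $\mathit{mid}$ into the part containing $\mathit{top}$ and $N_m$, and the part containing $N_n$. Let $U_m$ and $V_n$ be the sets of possible images of $\mathit{mid}$ under homomorphisms from these two parts to $\Omega(B)$. Then $T_{m,n}\to\Omega(B)$ iff $U_m\cap V_n\ne\emptyset$. By~\eqref{eq:compare}, $V_n$ is disjoint from $U_n$ and meets every other $U_m$. So the $U_m$ are infinitely many distinct subsets of a finite set, a contradiction.

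\emph{The ternary version.} Replace $\rel{Step}$ and $\rel{Up}$ by one ternary symbol $R$. Its pattern is the union of $Q_{\rel{Step}}$ and $Q_{\rel{Up}}$ over $P$, with the three maps given above. In $\Gamma(A)$, the fact $R(p,q,q')$ then holds iff $\rel{Step}(p,q)$ and $\rel{Up}(p,q')$ hold. Define $R$ in $B$ by the same conjunction. The homomorphism for $m\neq n$ is still valid. In the argument for $m=n$, every fact of $\rel{Step}$ or $\rel{Up}$ that we used has a proper occurrence as its first entry. A proper occurrence has the $\rel{Step}$-successor $(r,b,a,y,y,x')$ and the $\rel{Up}$-successor $(r^*,r,r,a,b,a)$, where $r^*$ is the parent of $r$. So each fact that we used is part of an $R$-fact, and the argument goes through.
\end{proof}

Together, the two theorems determine the output signatures for which injective tree templates always have right adjoints, as long as a few unary symbols are available.

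\begin{corollary}
Let $\tau$ have at least four unary symbols. The following are equivalent:
\begin{enumerate}
\item The Pultr functor of every injective tree template with output signature $\tau$ has a right adjoint.
\item $\tau$ has no symbol of arity greater than two, and at most one binary symbol.
\end{enumerate}
\end{corollary}
\begin{proof}
A spare output symbol can be given the pattern $P$ with identity maps, and be interpreted in $B$ as the full relation. This does not change the class $\{A\mid\Gamma(A)\to B\}$. The arity of a symbol can be raised by repeating one of its maps. With these adjustments, Theorem~\ref{thm:main} shows that (2) implies (1), and Theorem~\ref{thm:counter} shows the converse.
\end{proof}

\section{Right Adjoints for Digraph Templates via Colouring Systems}\label{sec:main}

This section proves Theorem~\ref{thm:main}. A homomorphism from $\Gamma(A)$ to $B$ is a colouring of the occurrences of $P$. With a single binary relation, an occurrence interacts with others through only two of its subtrees. We will move the colours onto these subtrees and then repeat. Each round introduces side conditions, so we first define a class of colouring problems that can absorb them.

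\subsection{Colouring Systems}

\begin{definition}{(Colouring System)}
A \emph{colouring system} consists of trees $P$ and $Q$, homomorphisms $\varepsilon_1,\varepsilon_2:P\to Q$, a finite set $C$ of colours, and finitely many rules of the following kinds:
\begin{itemize}
\item a \emph{nullary rule} is a tree $W$;
\item a \emph{unary rule} is a pair $u=(W_u,C_u)$, where $W_u$ extends $P$ and $C_u\subseteq C$;
\item a \emph{binary rule} is a pair $r=(W_r,\rho_r)$, where $W_r$ extends $Q$ and $\rho_r\subseteq C\times C$.
\end{itemize}
We call $P$ the \emph{pattern} of the system. A structure $A$ is \emph{colourable} if no nullary rule maps to $A$ and there is a map $\chi:\Hom(P,A)\to C$ such that
\begin{align*}
\chi(q|_P)&\in C_u &&\text{for all unary rules $u$ and all $q:W_u\to A$,}\\
(\chi(q\circ\varepsilon_1),\chi(q\circ\varepsilon_2))&\in\rho_r&&\text{for all binary rules $r$ and all $q:W_r\to A$.}
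\end{align*}
\end{definition}

The important restriction is that all binary rules share the maps $\varepsilon_1$ and $\varepsilon_2$. We write $P_i$ for the subtree $\varepsilon_i(P)$ of $Q$, and distinguish three cases. The system is
\begin{itemize}
\item \emph{symmetric} if $\varepsilon_1$ and $\varepsilon_2$ are injective and $P_1=P_2$;
\item \emph{overlapping} if it is not symmetric, and $P_1$ and $P_2$ share an element;
\item \emph{disjoint} if $P_1$ and $P_2$ share no element.
\end{itemize}

\subsection{Folding Trees}

The side conditions will be described by quotients of $P$, and we need these to be trees. For an equivalence relation $\theta$ on the elements of $P$, let $P/\theta$ have the classes of $\theta$ as its elements and the images of the facts of $P$ as its facts. The occurrences of $P/\theta$ correspond to the occurrences of $P$ that are constant on each class.

\begin{lemma}\label{lem:fold}
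Let $P$ be a tree. Then $P/\theta$ is a tree in each of the following cases:
\begin{enumerate}
\item $\theta$ is generated by the kernels of some homomorphisms from $P$ to trees;
\item the classes of $\theta$ are the orbits of an automorphism $\beta$ of $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
All walks are taken in incidence graphs. Call a closed walk \emph{contractible} if it becomes trivial when we repeatedly delete an edge that is followed by its own reverse. Homomorphisms preserve contractibility. A connected structure is a tree iff all its closed walks are contractible.

We claim that any two $\theta$-equivalent elements are joined in $P$ by a walk whose image in $P/\theta$ is contractible. It suffices to check this for pairs that generate $\theta$.

In case (1), let $\varepsilon(x)=\varepsilon(y)$ for one of the homomorphisms $\varepsilon$. Any walk from $x$ to $y$ becomes a closed walk in the tree $\varepsilon(P)$, and the quotient map factors through $\varepsilon(P)$.

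In case (2), $\beta$ acts on the incidence graph and preserves its two sides, so it fixes a central node. If that node is a fact, then $\beta$ fixes all its entries. Hence $\beta$ fixes some element $z$. If $\omega$ is a walk from $z$ to $x$, then $\omega$ and $\beta(\omega)$ have the same image in $P/\theta$. So the reverse of $\omega$, followed by $\beta(\omega)$, joins $x$ to $\beta(x)$ as required.

Now take a closed walk in $P/\theta$, starting at an element. Each of its passages through a fact lifts to a passage through a fact of $P$. Each lift ends at an element equivalent to the one where the next lift starts. Joining the lifts by the walks from the claim gives a closed walk in $P$, which is contractible. Its image differs from the original walk only by the insertion of contractible walks. So the original walk is contractible.
\end{proof}

This already disposes of the symmetric case.

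\begin{proposition}\label{prop:symmetric}
For a symmetric system, the class of colourable structures is representable.
\end{proposition}
\begin{proof}
Identify $P$ with $P_1$ along $\varepsilon_1$. Then $\varepsilon_2$ becomes an automorphism $\alpha$ of $P$, and the tree of every unary or binary rule is an extension of $P$. Say that an occurrence $p$ \emph{activates} such a rule if $p$ extends to its tree. A binary rule activated by $p$ constrains the colours of $p$ and $p\circ\alpha$. Therefore each orbit $\{p\circ\alpha^j\mid j\geq0\}$ can be coloured independently of the others.

A \emph{profile} consists of a divisor $d$ of the order of $\alpha$ and sets $K_0,\ldots,K_{d-1}$ of unary and binary rules. It is \emph{bad} if there are no colours $c_0,\ldots,c_{d-1}$ such that, with indices taken modulo $d$,
\[c_j\in C_u\ \text{ for all unary }u\in K_j\qquad\text{and}\qquad(c_j,c_{j+1})\in\rho_r\ \text{ for all binary }r\in K_j.\]
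An occurrence $p$ \emph{realises} the profile if $p\circ\alpha^d=p$ and each $p\circ\alpha^j$ activates all rules in $K_j$. If some $p$ realises a bad profile, then its orbit cannot be coloured. Conversely, if the orbit of $p$ cannot be coloured, then its length and the sets of rules activated along it form a bad profile that $p$ realises.

Given a profile, take the quotient of $P$ by the orbits of $\alpha^d$. For each $j$, each rule in $K_j$ and each element $y$ of $P$, attach the hanging tree $H_y$ of that rule at the class of $\alpha^j(y)$. By Lemma~\ref{lem:fold} the result is a tree. It maps to $A$ iff the profile is realised in $A$. So $A$ is colourable iff it admits no homomorphism from the tree of a bad profile or from a nullary rule. Theorem~\ref{thm:NT} applies.
\end{proof}

\subsection{Moving the Colours to the Overlap}

Fix a system that is overlapping or disjoint. We define a tree $O$, with copies $O_1\subseteq P_1$ and $O_2\subseteq P_2$. For each binary rule $r$ we also cut $W_r$ into an extension $L_r$ of $P_1$, a middle part $M_r$, and an extension $R_r$ of $P_2$.
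\begin{itemize}
\item In the overlapping case, let $O=O_1=O_2=M_r=P_1\cap P_2$. Consider the hanging trees of $W_r$ over $P_1\cup P_2$. Those at elements of $P_1$ go to $L_r$, and the others go to $R_r$.
\item In the disjoint case, let $O$ be a single element without facts. The shortest path from $P_1$ to $P_2$ in the incidence graph of $Q$ runs between elements $x_1$ and $x_2$. Let $O_i$ consist of $x_i$. Delete $x_1$ and $x_2$ from the incidence graph of $W_r$. The component containing the interior of the path, together with $x_1$ and $x_2$, is $M_r$. The other components go to $L_r$ or $R_r$, according to whether they were attached to $x_1$ or to $x_2$.
\end{itemize}
In both cases $W_r=L_r\cup M_r\cup R_r$. Moreover, $L_r$ meets $M_r$ in $O_1$, the part $R_r$ meets $M_r$ in $O_2$, and $L_r\cap R_r\subseteq M_r$.

An occurrence $p$ of $P$ in $A$ is \emph{left-active} for $r$ if $p=q\circ\varepsilon_1$ for some $q:L_r\to A$. In that case we put $p^{1}=q|_{O_1}$, viewed as an occurrence of $O$. Since $O_1\subseteq\varepsilon_1(P)$, this depends only on $p$, and not on $q$ or $r$. We define \emph{right-active} occurrences and $p^{2}$ in the same way, using $\varepsilon_2$, $R_r$ and $O_2$. Gluing homomorphisms along the three parts of $W_r$ gives the following.
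\begin{quote}
$(\ast)$ A pair $(p_1,p_2)$ is of the form $(q\circ\varepsilon_1,q\circ\varepsilon_2)$ with $q:W_r\to A$ iff $p_1$ is left-active for $r$, $p_2$ is right-active for $r$, and some $m:M_r\to A$ has $m|_{O_1}=p_1^{1}$ and $m|_{O_2}=p_2^{2}$.
\end{quote}

Let $I$ and $J$ be sets of binary rules, and let $K$ be a set of unary rules. We say that $p$ \emph{meets} $(I,J,K)$ if it is left-active for all rules in $I$, is right-active for all rules in $J$, and extends to $W_u$ for all $u\in K$.

\begin{lemma}\label{lem:split}
A structure $A$ is colourable iff no nullary rule maps to $A$ and we can assign sets $S_r(o),T_r(o)\subseteq C$ to each occurrence $o$ of $O$ and each binary rule $r$ so that the following hold.
\begin{description}
\item[(link)] $S_r(m|_{O_1})\times T_r(m|_{O_2})\subseteq\rho_r$ for all binary rules $r$ and all $m:M_r\to A$.
\item[(choice)] Whenever an occurrence $p$ of $P$ meets $(I,J,K)$,
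\[C\cap\bigcap_{r\in I}S_r(p^{1})\cap\bigcap_{r\in J}T_r(p^{2})\cap\bigcap_{u\in K}C_u\neq\emptyset.\]
\end{description}
\end{lemma}
\begin{proof}
Given a colouring $\chi$, put
\begin{align*}
S_r(o)&=\{\chi(p)\mid p\text{ is left-active for $r$ and }p^{1}=o\},\\
T_r(o)&=\{\chi(p)\mid p\text{ is right-active for $r$ and }p^{2}=o\}.
\end{align*}
Then (link) follows from $(\ast)$, and the intersection in (choice) contains $\chi(p)$.

Conversely, suppose that the sets are given. For each $p$, take the largest triple $(I,J,K)$ that $p$ meets, and pick $\chi(p)$ from the intersection in (choice). The unary rules are obeyed by this choice. The binary rules are obeyed by $(\ast)$ and (link).
\end{proof}

The sets $\emptyset$ and $C$ play the part of the two loop states in~\cite{tCK}. When no occurrence is active on one side of a link, that side may be labelled $\emptyset$, and it then places no constraint on the other side.

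It remains to see that (choice) is again a condition on occurrences of trees. For a triple $(I,J,K)$, let $\theta$ be the equivalence relation generated by the kernel of $\varepsilon_1$ if $I\neq\emptyset$, and by the kernel of $\varepsilon_2$ if $J\neq\emptyset$. When $I\neq\emptyset$, the quotient map $P\to P/\theta$ factors through $P_1$. When $J\neq\emptyset$, it factors through $P_2$. Let $W_{I,J,K}$ be obtained from $P/\theta$ by attaching, at the images of their roots,
\begin{itemize}
\item the hanging trees of $L_r$ over $P_1$, for each $r\in I$;
\item the hanging trees of $R_r$ over $P_2$, for each $r\in J$;
\item the hanging trees of $W_u$ over $P$, for each $u\in K$.
\end{itemize}
By Lemma~\ref{lem:fold}, $W_{I,J,K}$ is a tree. By construction, $p$ meets $(I,J,K)$ iff $p$ is the composite of the natural map $P\to W_{I,J,K}$ with some $q:W_{I,J,K}\to A$. In that case $p^{1}$ is the composite of $O_1\subseteq P_1\to W_{I,J,K}$ with $q$, provided that $I\neq\emptyset$. Likewise for $p^2$ when $J\neq\emptyset$.

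\begin{proposition}\label{prop:systems}
For every colouring system, the class of colourable structures is representable.
\end{proposition}
\begin{proof}
We argue by induction on the size of the pattern $P$. Proposition~\ref{prop:symmetric} covers symmetric systems. For the other two cases, let $C'$ be the finite set of all families $(S_r,T_r)_r$ of pairs of subsets of $C$, indexed by the binary rules. Lemma~\ref{lem:split} asks for a colouring of the occurrences of $O$ by $C'$.

Suppose that the system is disjoint. Then this is a colouring of the elements of $A$. A violation of (link) is an occurrence of some $M_r$ in which $x_1$ and $x_2$ receive one of finitely many pairs of colours. A violation of (choice) is an occurrence of some $W_{I,J,K}$ in which at most two specified elements receive one of finitely many combinations of colours. Together with the nullary rules, this is a finite set of forbidden partly coloured trees. Lemma~\ref{lem:colours}(1) applies.

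Suppose that the system is overlapping. We have $|O|\le|P_i|\le|P|$ for $i=1,2$. Equality throughout would make the system symmetric, so $|O|<|P|$. We define a new system with pattern $O$ and colours $C'$. Its tree $Q'$ is the quotient of $P$ by the relation generated by both kernels. Its maps are the composites $O\subseteq P_i\to Q'$ for $i=1,2$. It keeps the old nullary rules. Since $M_r=O$, condition (link) is a unary rule with tree $O$. Condition (choice) for $(I,J,K)$ is expressed as follows.
\begin{itemize}
\item If $I$ and $J$ are both non-empty, then $W_{I,J,K}$ extends $Q'$. The condition restricts the pair of colours of $p^1$ and $p^2$, so it is a binary rule.
\item If $I\neq\emptyset=J$, then $W_{I,J,K}$ extends $P_1$, and hence extends $O$. The condition restricts the colour of $p^1$, so it is a unary rule. The case $I=\emptyset\neq J$ is the same, with $P_2$ and $p^2$.
\item If $I=J=\emptyset$, the condition is vacuous unless $C\cap\bigcap_{u\in K}C_u=\emptyset$. In that case it is the nullary rule $W_{I,J,K}$.
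\end{itemize}
By Lemma~\ref{lem:split}, the old and the new system have the same colourable structures. The inductive hypothesis applies to the new one.
\end{proof}

We can now prove the main theorem.

\thmmain*

\begin{proof}
Let $E$ be the binary output symbol, and let $B$ be given. Consider the system with pattern $P$, with the tree $Q_E$ and its two maps, and with the elements of $B$ as colours. Give it the binary rule $(Q_E,E^B)$. For each unary symbol $U$, view $Q_U$ as an extension of $P$ along the injective map $\varepsilon_{U,1}$, and add the unary rule $(Q_U,U^B)$. A structure $A$ is colourable iff $\Gamma(A)\to B$. Now apply Proposition~\ref{prop:systems}.
\end{proof}

\section{Further Results}\label{sec:further}

We discuss the size of the right adjoints just constructed, and then a positive result that holds for all output signatures.

\subsection{Size Bounds}

The proof of Theorem~\ref{thm:main} is effective. One round of Proposition~\ref{prop:systems} turns a system of total size $n$ into one of size $2^{O(n^2)}$, and there are fewer than $|P|$ rounds. The symmetric and disjoint cases produce at most doubly exponentially many forbidden trees, each of at most exponential size. The structure in Theorem~\ref{thm:NT} can be computed in exponential time~\cite{NT2}. Hence $\Omega(B)$ can be computed, and its size is bounded by a tower of exponentials of height $O(|P|)$ in the size of the template and of $B$.

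As with the characterisations in~\cite{tCK}, a tower cannot be avoided. This follows from the classical bound on the chromatic number of arc graphs~\cite{HE}, whose proof we include. Let $\Gamma_k$ be the $k$-fold iterate of $\delta$. It is the Pultr functor in which $P$ and $Q$ are directed paths with $k$ and $k+1$ arcs. Put $m_0=6$ and $m_{j+1}=2^{m_j/2}$, and let $K_m$ be the complete loopless digraph on $m$ vertices.

\begin{proposition}
Every structure $\Omega(K_6)$ for $\Gamma_k$ has at least $m_k$ elements.
\end{proposition}
\begin{proof}
Suppose that $G$ is properly coloured by bit strings of length $\ell$. Colour an arc $uv$ by the first position in which the strings of $u$ and $v$ differ, together with the bit of $u$ in that position. This is a proper colouring of $\delta(G)$ with $2\ell$ colours. Iterating gives $\Gamma_k(K_{m_k})\to K_6$, so $K_{m_k}\to\Omega(K_6)$. Since $\Gamma_k$ sends a loop to a loop, $\Omega(K_6)$ has no loop. So the homomorphism from $K_{m_k}$ is injective.
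\end{proof}

\subsection{Star-Shaped Patterns}

Call a tree a \emph{star} if some element, its \emph{centre}, occurs in all of its facts. Single elements and single facts are stars, so the next theorem includes the existence results of~\cite{DKO} mentioned in the introduction. In the pattern $P$ of Theorem~\ref{thm:counter}, every element is at most two steps away from $r$. Thus the theorem does not extend from radius one to radius two.

\begin{theorem}\label{thm:star}
For every tree template in which $P$ is a star, the Pultr functor has a right adjoint. The signatures and the maps are arbitrary.
\end{theorem}
\begin{proof}
Let $z$ be a centre of $P$, and fix $B$. Root each $Q_R$ at an element. For an element $y$ of $Q_R$, let $I(y)$ be the set of positions $i$ such that $\varepsilon_{R,i}(z)$ is $y$ or lies below $y$. If $y$ is not the root, let $f_y$ be the fact joining $y$ to its parent. Let $Q_R[y]$ consist of $f_y$ and everything below $y$. Since $P$ is a star, $\varepsilon_{R,i}(P)\subseteq Q_R[y]$ for all $i\in I(y)$. Finally, let $\mathrm{St}(y)$ be the star formed by $y$ and the facts containing it.

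We will colour each fact $\varphi$ of $A$ by a family of sets $\Sigma_{R,y}(\varphi)\subseteq B^{I(y)}$, one for each $R$ and each non-root element $y$ of $Q_R$. Given such a colouring, call an element $a$ of $A$ \emph{good} if there is a map $\chi_a$, from the occurrences of $P$ with $z\mapsto a$ to $B$, with the following property. Let $y$ be an element of some $Q_R$, and let $q:\mathrm{St}(y)\to A$ send $y$ to $a$. Let $\beta\in B^{I(y)}$ be such that
\begin{itemize}
\item $\beta_i=\chi_a(q\circ\varepsilon_{R,i})$ whenever $\varepsilon_{R,i}(z)=y$, and
\item $\beta|_{I(y')}\in\Sigma_{R,y'}(q(f_{y'}))$ for every child $y'$ of $y$.
\end{itemize}
Then $\beta\in R^B$ if $y$ is the root, and $\beta\in\Sigma_{R,y}(q(f_y))$ otherwise.

We claim that $\Gamma(A)\to B$ iff some colouring of the facts makes every element good. If every element is good, let $\chi$ be the union of the maps $\chi_a$. For any $q:Q_R\to A$, induction from the leaves shows that $(\chi(q\circ\varepsilon_{R,i}))_{i\in I(y)}$ belongs to $\Sigma_{R,y}(q(f_y))$ for each non-root $y$. At the root, it shows that the whole tuple belongs to $R^B$.

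Conversely, given $\chi:\Gamma(A)\to B$, let $\Sigma_{R,y}(\varphi)$ consist of the tuples $(\chi(q\circ\varepsilon_{R,i}))_{i\in I(y)}$ for all $q:Q_R[y]\to A$ with $q(f_y)=\varphi$. Let $\chi_a$ be the restriction of $\chi$. Take $q$ and $\beta$ as in the definition of a good element. For each child $y'$ of $y$, choose a homomorphism on $Q_R[y']$ that witnesses the second item. These homomorphisms agree with $q$ on the facts $f_{y'}$, and their domains overlap only within $\mathrm{St}(y)$. They therefore glue with $q$ to a homomorphism that witnesses the required conclusion. This proves the claim.

An \emph{end} at $a$ is a fact of $A$ together with a position in which it contains $a$. Its \emph{type} consists of the relation symbol, the position and the colour of the fact. An occurrence of a star with its centre at $a$ is just a choice, for each fact of the star, of an end at $a$ with the right symbol and position. So the definition of goodness refers only to the set of ends at $a$ and their types. If there is a type-preserving map from the ends at $a$ to the ends at a good element $a'$, possibly in another structure, then $\chi_{a'}$ pulls back along it, and $a$ is good. Hence goodness depends only on the set of types present at an element, and it is inherited by subsets.

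For each set $\Theta$ of types, form the coloured star whose centre has one end of each type in $\Theta$. Forbid this star if its centre is not good. By the previous paragraph, every element of $A$ is good iff no forbidden star occurs in $A$. Lemma~\ref{lem:colours}(2) completes the proof.
\end{proof}

\section{Conclusion}

We have examined how far the tree condition of Foniok and Tardif is from guaranteeing a right adjoint. It is not sufficient in general (Theorem~\ref{thm:hexagon}). For templates made of actual trees, a right adjoint always exists when the output is a digraph (Theorem~\ref{thm:main}) or when $P$ is a star (Theorem~\ref{thm:star}). It can fail to exist with two binary output relations and a pattern of radius two (Theorem~\ref{thm:counter}).

We have not characterised the individual templates that have right adjoints. This remains open for digraph templates that contain cycles, and for tree templates with several non-unary output symbols. We also do not know whether the existence of a right adjoint is decidable.

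\end{document}
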